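\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\W}{\mathcal W}

\begin{document}
\title{Mealy machines with polynomial growth of prescribed degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We determine the Gelfand--Kirillov dimensions of the semigroups
  generated by Mealy machines. They are $0$, $1$, $\infty$, and the
  reals $\ge2$ that are upper limits of computable sequences of
  rationals; all of them occur over a two-letter alphabet. We obtain
  growth $\asymp\ell^\alpha$ for every $\alpha\ge2$ that can be
  computed to within $O(1/k)$ in space $O(k)$, and show that
  computability in space $O(k^3)$ is necessary. We also prove that the
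  normalized growth function of the machine of Bartholdi and Reznykov
  oscillates.
\end{abstract}

\maketitle

\section{Introduction}
The states of a Mealy machine act on the words over its alphabet, and
generate a semigroup that is usually infinite. Let $\gamma(\ell)$ count
the transformations that are products of at most $\ell$ states. The
upper limit of $\log\gamma(\ell)/\log\ell$ is the
\emph{Gelfand--Kirillov dimension} (GK dimension) of the semigroup. We
ask which numbers arise in this way.

For arbitrary finitely generated semigroups the answer is classical.
By Bergman's gap theorem the dimension is $0$, $1$ or at least
$2$~\cite[Theorem~2.5]{KL}, and every value $\ge2$
occurs~\cite{BK,War}. The possible growth functions were characterized,
up to equivalence, by Bell and Zelmanov~\cite{BZ}; see~\cite{GLMZ} for
recent realization results. These constructions use an infinite amount
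of data. Among finitely described objects, Belov and Ivanov~\cite{BI}
found finitely presented semigroups of non-integer dimension.

For Mealy machines, the results known to us concern particular
examples and families. Reznykov~\cite{Rez} studied two-state machines
of polynomial growth, and machines of intermediate growth appear
in~\cite{BRS,RS}. Bartholdi and Reznykov~\cite{BR} proved that a
certain three-state machine over two letters has growth
$\asymp\ell^\alpha$ for the irrational number
$\alpha=1+\log2/\log\frac{1+\sqrt5}2$.

We show that Bergman's gap and computability are the only restrictions
on the dimension, even over two letters (Theorem~\ref{thm:dim}). Growth
$\asymp\ell^\alpha$ occurs for every algebraic $\alpha\ge2$, for
$\alpha=\pi$, and much more generally (Theorem~\ref{thm:degree}). Our
machines have many more states than the one in~\cite{BR}.

The proof makes words in the states perform computations. This device
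has been used for decision problems~\cite{Gil,DRW}, also over two
letters~\cite{WW}, and Bartholdi and Mitrofanov~\cite{BM} simulate
counter machines in self-similar groups. For growth there is a further
difficulty. Every state is a generator, so every fragment of a
computation, and every malformed one, contributes to $\gamma$. To reach
all dimensions above $2$, these words must give only $O(\ell^2)$
elements. We therefore compute with just two integers, stored in
commuting states. The dimension is then raised by a sparse set of
permitted block lengths, an idea that goes back to the monomial
constructions of~\cite{BK,War}. The form of the answer is modelled on
Meyerovitch's description of the entropy dimensions of multidimensional
shifts of finite type~\cite{Mey}.

\subsection{Plan}
Section~\ref{sec:main} states the results and Section~\ref{sec:def}
collects definitions. Section~\ref{sec:machine} builds a machine over a
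large alphabet from a two-register program. In
Section~\ref{sec:proofs} we compute its growth, reduce its alphabet to
two letters, write the programs, and prove the theorems.

\subsection{Notation}
Semigroups act on the right, $\N$ contains $0$, and $\log$ is in base
$2$. A machine is \emph{binary} if its alphabet is $\{0,1\}$. We write
$f\asymp g$ if $f/g$ is eventually bounded above and below by positive
constants. For non-decreasing functions, $f\sim g$ means that
$f(\ell)\le Cg(C\ell)$ and $g(\ell)\le Cf(C\ell)$ for some integer $C$
and all large $\ell$. The relations $f\sim\ell^\alpha$ and
$f\asymp\ell^\alpha$ are equivalent.

\section{Main results}\label{sec:main}

\subsection{Dimension}
The \emph{lower dimension} of a machine is
$\liminf\log\gamma(\ell)/\log\ell$.

\begin{thm}\label{thm:dim}
  For $\beta\in[0,\infty]$ the following are equivalent:
  \begin{enumerate}
  \item some Mealy machine has GK dimension $\beta$;
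  \item some binary Mealy machine has GK dimension $\beta$;
  \item $\beta\in\{0,1,\infty\}$, or $\beta\ge2$ is the upper limit of
    a computable sequence of rationals.
  \end{enumerate}
  Moreover, let $2\le\alpha\le\beta<\infty$. There is a Mealy machine
  of lower dimension $\alpha$ and GK dimension $\beta$ if and only if
  some computable sequence of rationals has lower limit $\alpha$ and
  upper limit $\beta$. The machine may be chosen binary.
\end{thm}

The upper limits in (3) are the $\Pi_2$ numbers of Zheng and
Weihrauch~\cite{ZW}. Taking $\alpha=\beta\ge2$, we see that growth
$\ell^{\alpha+o(1)}$ occurs precisely when $\alpha$ is the limit of a
computable sequence of rationals.

\subsection{Exact degree}
A real sequence $(\eta_k)$ is \emph{approximable in space $s(k)$} if a
Turing machine, given $k$, outputs an integer $\eta_k+O(1)$ using
$O(s(k))$ cells. Approximability within a time bound is defined in the
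same way. The bounds are functions of $k$, not of its number of digits.

\begin{thm}\label{thm:degree}
  Let $\alpha\ge2$ be real.
  \begin{enumerate}
  \item If $(k\alpha)_k$ is approximable in space $k$, then some binary
    Mealy machine has growth $\gamma(\ell)\asymp\ell^\alpha$.
  \item If some Mealy machine has growth
    $\gamma(\ell)\asymp\ell^\alpha$, then $(k\alpha)_k$ is
    approximable in space $k^3$, and also in time $2^{O(k)}$. If the
    complexity classes $\mathsf L$ and $\mathsf P$ coincide, it is
    approximable in space $k$.
  \end{enumerate}
\end{thm}

The hypothesis of (1) allows $O(2^n)$ cells for computing $\alpha$ to
within $2^{-n}$. It holds for all algebraic numbers, for $\pi$, and for
the exponent of~\cite{BR}. We do not close the gap between $k$ and
$k^3$; by (2), exhibiting a degree not covered by (1) would separate
logarithmic space from polynomial time.

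Dimension and exact degree really differ. If $K\subset\N$ is the
halting set and $\alpha=2+\sum_{n\in K}2^{-n}$, then some machine has
growth $\ell^{\alpha+o(1)}$, but none has growth $\asymp\ell^\alpha$.

\subsection{Other growth types}
\begin{thm}\label{thm:types}
  Let $g:[1,\infty)\to[1,\infty)$ be non-decreasing and bounded by a
  polynomial. If $(\log g(2^k))_k$ is approximable in space $o(k)$,
  then some binary Mealy machine has growth
  $\gamma(\ell)\sim\ell^2g(\ell)$.
\end{thm}
For instance, $\ell^2\log\log\ell$ and $\ell^{\sqrt5}\log\ell$ are
growth types of binary machines.

\subsection{The machine of Bartholdi and Reznykov}
The computations reported in~\cite[\S2.3]{BR} suggest that
$\gamma(\ell)/\ell^\alpha$ has no limit for the machine studied there.
We confirm this and find the asymptotics.

\begin{thm}\label{thm:osc}
  Let $\varphi=(1+\sqrt5)/2$ and $\alpha=1+\log2/\log\varphi$. The
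  growth function of the machine of~\cite{BR} satisfies
  \[\gamma(\ell)=\ell^\alpha\,\Omega(\log_\varphi\ell)+O(\ell^{\alpha-1}),\]
  where $\Omega$ is continuous, positive, $1$-periodic and not
  constant.
\end{thm}

\section{Definitions}\label{sec:def}

\subsection{Machines and sections}
A \emph{Mealy machine} $\A$ has a finite alphabet $X$, a finite set of
states $Q$, an output function $\pi:X\times Q\to X$ and a transition
function $\tau:X\times Q\to Q$. States act on $X^*$ by
$(xu)^q=\pi(x,q)\,u^{\tau(x,q)}$.

For $w=q_1\cdots q_n\in Q^*$ and $x\in X$, put $x_0=x$ and
$x_i=\pi(x_{i-1},q_i)$, and define
\[\pi(x,w)=x_n,\qquad \tau(x,w)=\tau(x_0,q_1)\cdots\tau(x_{n-1},q_n).\]
Then $(xu)^w=\pi(x,w)\,u^{\tau(x,w)}$. Thus a letter travels through
$w$ from left to right, and leaves behind the \emph{section}
$\tau(x,w)$. Sections at longer input words are defined by iteration.

The \emph{element} represented by $w$ is its transformation of $X^*$.
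An element determines, and is determined by, its outputs on letters
together with the elements represented by its sections. The growth
function $\gamma_\A(\ell)$ counts the elements represented by words of
length at most $\ell$.

\subsection{Triangular machines}
A machine over $X=\{0,1\}^N$ is \emph{triangular} if, for all $q$ and
$i$, the $i$th bit of $\pi(x,q)$ depends only on $q$ and the first $i$
bits of $x$.

\subsection{Programs}\label{ss:programs}
Fix a base $B=2^b$ with $b\ge2$. A \emph{configuration} is a vector
$v=(x,y)\in\N^2$, treated as a column. The \emph{instructions} are the
matrices
\[S=\begin{pmatrix}1&0\\0&1\end{pmatrix},\qquad
  P_d=\begin{pmatrix}B&0\\d&1\end{pmatrix}\quad(0\le d<B).\]
All their row sums are at most $B$. Executing an instruction $M$ in
configuration $v=(x,y)$ issues the \emph{report}
$(M,\,Mv\bmod B,\,\zeta)$, where $\zeta=1$ if $y>0$ and $\zeta=0$
otherwise, and then replaces $v$ by $\lfloor Mv/B\rfloor$. Floors and
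remainders are taken coordinatewise. So $S$ removes the lowest base-$B$
digit of both registers, while $P_d$ keeps $x$ and replaces $y$ by
$\lfloor(y+dx)/B\rfloor$.

A \emph{program} is a regular language $R$ over the finite set of
reports. For $j\in\N$, let $\W(j)$ be the set of finite sequences of
instructions whose reports, starting from the configuration $(j,j)$,
form a word of $R$. Put
\[\nu_R(n)=\#\{\W(j):\,0\le j\le n\}.\]

\section{The machine $\A(R,r)$}\label{sec:machine}
Fix a program $R$ and an integer $r\ge1$. Choose a complete
deterministic finite automaton for $R$. Let $p_0$ be its initial state,
and write $p\cdot\rho$ for the state reached from $p$ on the report
$\rho$. Put $\chi(p)=1$ if $p$ is accepting and $\chi(p)=0$ otherwise.

\subsection{Letters}
A letter is a tuple $(\theta,\varepsilon,\iota,c,\zeta)$ with the
following fields.
\begin{itemize}
\item The \emph{tag} $\theta$ lies in a finite set $T$ containing the
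  distinct symbols $0,\dots,r+1,\mathsf l,\mathsf m,\mathsf r$.
\item The \emph{command} $\iota$ lies in a finite set $I$. It names an
  instruction $M_\iota$ and an index $i_\iota\in\{0,\dots,r+1\}$. Every
  instruction and every index is named by some command.
\item The \emph{carry} $c$ lies in $\{0,\dots,B-1\}^2$, and
  $\varepsilon,\zeta$ are bits.
\end{itemize}
We take $\#T$ and $\#I$ to be powers of $2$. We write the fields in
binary, in the order $\theta,\varepsilon,\iota,c,\zeta$, with the low
bits of each coordinate of $c$ first. This identifies the alphabet with
$\{0,1\}^N$ for some $N$. A field whose bits all vanish is written $0$.

\subsection{States}
The state $e$ copies its input and stays in $e$. The state $z$ outputs
the all-zero letter and stays in $z$. Every other state is
\emph{typed}: it has a \emph{source} and a \emph{target} in $T$.

A letter is \emph{admissible} for a typed state if $\theta$ is the
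source and $\varepsilon=1$. On an inadmissible letter, the state
outputs $(\text{target},0,0,0,0)$ and moves to $z$. On an admissible
letter, it outputs $(\text{target},1,\iota',c',\zeta')$ and moves as in
the following table.
{\small
\[\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|l}
  \text{state}&\text{source, target}&(\iota',c',\zeta')&\text{next state}\\\hline
  a_t&t,\ t&(\iota,c,\zeta)&[1,1]\text{ if }i_\iota=t,\text{ else }e\\\hline
  s_t&t-1,\ t&(\iota,c,\zeta)&\lambda\text{ if }i_\iota=t\le r,\\
  &&&p_0\text{ if }i_\iota=t-1\ge1,\text{ else }e\\\hline
  \lambda&\mathsf l,\ \mathsf m&(\iota,0,0)&\lambda\\\hline
  {[v]}&\mathsf m,\ \mathsf m&(\iota,\,(c+M_\iota v)\bmod B,\,\max(\zeta,y))
    &[\lfloor(c+M_\iota v)/B\rfloor]\\\hline
  p&\mathsf m,\ \mathsf r&(0,0,\chi(p))&p\cdot(M_\iota,c,\zeta)
\end{array}\]}%
Here $0\le t\le r+1$ for $a_t$, and $1\le t\le r+1$ for $s_t$. The
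\emph{tokens} $[v]$ are indexed by $v=(x,y)\in\{0,1\}^2$, and $p$ runs
over the states of the automaton for $R$. The coordinates of
$c+M_\iota v$ are less than $2B$, so on an admissible letter a token
moves to a token.

This defines $\A=\A(R,r)$. It is triangular, because each output field
is either constant or obtained from the same input field, in a way
determined by the earlier fields; and adding a constant modulo $2^b$ is
triangular.

\subsection{Paths}
Since $e$ is the identity, we delete it from all words. A \emph{path}
is a non-empty word of typed states in which each target is the source
of the next state. A letter is admissible for a path if it is
admissible for its first state. In that case every state of the path
receives an admissible letter.

\begin{lem}\label{lem:junk}
  Let $w$ be a non-empty word without $e$. Suppose that $w$ is not a
  path, or that it is a path for which the letter $x$ is inadmissible.
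  Then $\pi(x,w)=(\theta,0,0,0,0)$, with $\theta$ depending only on the
  last state of $w$, and $\tau(x,w)$ represents $z$.
\end{lem}
\begin{proof}
  Some state of $w$ is $z$ or receives an inadmissible letter. This
  state and all later ones output a letter with $\varepsilon=0$ and
  move to $z$. A word ending in $z$ represents $z$.
\end{proof}

\subsection{Registers}
The \emph{total} of a word of tokens $[v_1]\cdots[v_n]$ is
$v_1+\dots+v_n$.

\begin{lem}\label{lem:tokens}
  The element represented by a non-empty word of tokens depends only on
  its total. The elements $[1,1]^j$, for $j\ge1$, are distinct.
\end{lem}
\begin{proof}
  Let the total be $v=(x,y)$, and read an admissible letter with fields
  $\iota,c,\zeta$. Write $c_0=c,c_1,\dots,c_n$ for the successive
  carries, and $[v'_1]\cdots[v'_n]$ for the section. Adding the
  equalities $c_{i-1}+M_\iota v_i=Bv'_i+c_i$ gives
  \begin{equation}\label{eq:sweep}
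    c_n=(c+M_\iota v)\bmod B,\qquad
    v'_1+\dots+v'_n=\lfloor(c+M_\iota v)/B\rfloor.
  \end{equation}
  The last output bit is $1$ exactly when $\zeta=1$ or $y>0$. So the
  output and the total of the section depend only on $v$ and the
  letter. Inadmissible letters are covered by Lemma~\ref{lem:junk}, and
  the first claim follows by induction on the length of the input.

  If we repeat an admissible letter with $M_\iota=S$ and $c=0$, the
  carries output by $[1,1]^j$ spell the digits of $j$. This gives the
  second claim.
\end{proof}

\begin{lem}\label{lem:blocks}
  For $j\in\N$ let $g_j$ be the element $\lambda\,[1,1]^j\,p_0$. Then
  $g_j=g_{j'}$ if and only if $\W(j)=\W(j')$.
\end{lem}
\begin{proof}
  Read admissible letters with commands $\iota_1,\dots,\iota_n$. The
  state $\lambda$ resets $c$ and $\zeta$ to zero. By~\eqref{eq:sweep},
  the total of the tokens therefore evolves as the configuration
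  obtained from $(j,j)$ by executing $M_{\iota_1},\dots,M_{\iota_n}$,
  and the last state receives the corresponding reports. This is also
  true for $j=0$.

  The output on one more admissible letter is thus
  $(\mathsf r,1,0,0,\chi)$, with $\chi=1$ if and only if
  $(M_{\iota_1},\dots,M_{\iota_n})\in\W(j)$. From the first
  inadmissible letter on, the output is independent of $j$, by
  Lemma~\ref{lem:junk}.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{The growth of $\A(R,r)$}
\begin{prop}\label{prop:growth}
  The machine $\A=\A(R,r)$ has growth
  $\gamma_\A(\ell)\sim\ell^2\nu_R(\ell)^r$.
\end{prop}
\begin{proof}
  By Lemma~\ref{lem:junk}, the words that are not paths represent
  finitely many elements. There are two kinds of path.

  A path with tags in $\{\mathsf l,\mathsf m,\mathsf r\}$ is a possibly
  empty word of tokens, perhaps preceded by $\lambda$ and perhaps
  followed by a state $p$. By Lemma~\ref{lem:tokens}, those of length
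  at most $\ell$ represent $O(\ell^2)$ elements.

  Every other path has the form
  \[w=a_t^{j_t}\,s_{t+1}\,a_{t+1}^{j_{t+1}}\cdots s_{t'}\,a_{t'}^{j_{t'}},
    \qquad 0\le t\le t'\le r+1,\quad j_i\in\N.\]
  Its outputs on letters depend only on $t$ and $t'$, and its sections
  at inadmissible letters represent $z$. By the table, its section at
  an admissible letter with $i_\iota=i$
  \begin{itemize}
  \item represents $g_{j_i}$, if $t<i<t'$;
  \item depends only on $i,t,t'$ and $j_i$, if $i\in\{t,t'\}$;
  \item is trivial, if $i<t$ or $i>t'$.
  \end{itemize}
  The element $w$ is therefore determined by $t,t',j_t,j_{t'}$ and at
  most $r$ elements $g_{j_i}$. By Lemma~\ref{lem:blocks}, we obtain
  $\gamma_\A(\ell)=O(\ell^2\nu_R(\ell)^r)$.

  For the lower bound take $t=0$ and $t'=r+1$. The sections for $i=0$
  and $i=r+1$ are then $[1,1]^{j_0}$ and $[1,1]^{j_{r+1}}$. Let $j_0$
  and $j_{r+1}$ range over $\{1,\dots,n\}$, and the other $j_i$ over
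  $\{0,\dots,n\}$. By Lemmas~\ref{lem:tokens} and~\ref{lem:blocks}, the
  element $w$ determines $j_0$, $j_{r+1}$ and $\W(j_1),\dots,\W(j_r)$.
  Hence $\gamma_\A((r+2)(n+1))\ge n^2\nu_R(n)^r$.
\end{proof}

\subsection{Two letters}
Reading a letter bit by bit requires intermediate states, and these are
new generators. To control their products we transmit every letter
twice.

\begin{prop}\label{prop:binary}
  For every triangular machine $\A$ there is a binary machine $\B$ with
  $\gamma_\B\asymp\gamma_\A$.
\end{prop}
\begin{proof}
  Let $\A$ have alphabet $X=\{0,1\}^N$ and states $Q$. We cut binary
  words into \emph{frames} of length $F=4N+3$, laid out as
  \[x_1\,0\,x_2\,0\cdots x_N\,0\;\;x'_1\,0\,x'_2\,0\cdots x'_N\,0\;\;1\,1\,0.\]
  The positions shown with $0$ are \emph{gaps} and the two shown with
  $1$ are \emph{checks}. The others carry the \emph{first copy} $x$ and
  the \emph{second copy} $x'$.

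  The machine $\B$ has a dead state $\dagger$, which outputs $0$
  forever. Its live states are the pairs $(q,h)$, where $q\in Q$ and
  $h$ is a binary word of length less than $F$. The word $h$ records
  the bits read so far in the current frame, and its length $|h|$ is
  the \emph{phase}. The state $(q,h)$ treats its next input bit as
  position $|h|+1$, as follows.
  \begin{itemize}
  \item At the position of $x_i$, respectively $x'_i$, it outputs the
    $i$th bit of $\pi(x,q)$, respectively $\pi(x',q)$. This is possible
    because $\A$ is triangular.
  \item At a gap it outputs $0$, whatever the input.
  \item At a check it outputs $1$ if the input is $1$ and $x=x'$.
    Otherwise it outputs $0$ and moves to $\dagger$.
  \end{itemize}
  Unless it dies, it appends the input bit to $h$; at the end of the
  frame it moves instead to $(\tau(x,q),\varnothing)$. We note two
  consequences.
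  \begin{enumerate}
  \item[(a)] In a word of live states of equal phase, when one state
    dies, all those to its right die in the same step.
  \item[(b)] A state outputs two consecutive $1$'s only at the two
    checks of one of its frames.
  \end{enumerate}

  For non-empty $w=q_1\cdots q_n$ put
  $\widehat w=(q_1,\varnothing)\cdots(q_n,\varnothing)$. On a frame
  carrying $x$ and $x'$, this word outputs $\pi(x,w)$ and $\pi(x',w)$
  in their places, and $0$ at the gaps. If $x=x'$ and both checks carry
  $1$, it outputs $1$ at the checks and its section is
  $\widehat{\tau(x,w)}$. Otherwise its first state dies at the first
  failed check, and by (a) the output is $0$ from there on. So the
  elements represented by $w$ and by $\widehat w$ determine each other.
  As $\widehat w$ is never the identity, $\gamma_\B\ge\gamma_\A$.

  For the upper bound let $W$ be a word of length $n$ in the states of
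  $\B$, with $1\le n\le\ell$.

  Suppose first that $W$ contains $\dagger$ or two states of different
  phases. We claim that its last state is dead after any $2F$ input
  bits. We may assume that this state is initially live. Let $V$ be the
  longest suffix of $W$ made of live states of equal phase. The state
  preceding $V$ is dead or has another phase. By (b), it cannot supply
  $1$ at both checks of a frame of $V$. So the first state of $V$ dies
  within $2F$ steps, and (a) proves the claim. Such a word $W$ is
  determined, as an element, by its action on $\{0,1\}^{2F}$. This
  leaves finitely many possibilities.

  Suppose next that $W=(q_1,h_1)\cdots(q_n,h_n)$, with all $|h_i|$
  equal to $k$. Read any $F-k$ bits, completing the frame. If some
  state dies, the section represents $\dagger$, by (a). Assume that no
  state dies.
  \begin{itemize}
  \item If $k\le2N$, the second copies $x^{(1)},\dots,x^{(n)}$ received
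    by the $n$ states are read entirely during these steps. They
    therefore satisfy $x^{(i+1)}=\pi(x^{(i)},q_i)$. Each agrees with
    the corresponding first copy, since the checks were passed. The
    section is thus $\widehat{\tau(x^{(1)},w)}$, where
    $w=q_1\cdots q_n$.
  \item If $k>2N$, each $h_i$ already contains the whole first copy.
    The section is $\widehat w$ for a word $w\in Q^n$ that depends on
    $W$ but not on the bits read.
  \end{itemize}
  In both cases there is a single $w\in Q^n$ such that every section of
  $W$ at a word of length $F-k$ represents $\dagger$, $\widehat w$, or
  $\widehat{\tau(x,w)}$ for some $x\in X$. The element $W$ is then
  determined by the element $w$ and by a bounded amount of further
  data: the phase $k$, the action on $\{0,1\}^{F-k}$, and which of
  these sections occurs at each word. Hence $\gamma_\B=O(\gamma_\A)$.
\end{proof}

\subsection{Programming}
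A \emph{linear bounded automaton} is a nondeterministic one-tape Turing
machine whose head stays on the cells occupied by the input, and which
can detect both ends of that segment. For a non-empty word
$u=d_0\cdots d_{m-1}$ over $\{1,2\}$, put
\[J(u)=B^{2m+2}+\sum_{t<m}d_tB^t.\]

\begin{prop}\label{prop:program}
  Let $L\subseteq\{1,2\}^+$ be accepted by a linear bounded automaton
  with fewer than $B/2$ tape symbols. Then there is a program $R$ in
  base $B$ with
  \[\nu_R(n)=1+\#\{u\in L:\,J(u)\le n\}.\]
\end{prop}
\begin{proof}
  We describe a nondeterministic finite automaton reading reports. It
  may prescribe the next instruction, by rejecting all reports of other
  instructions. Digits are in base $B$ and are listed lowest first. The
  initial configuration is $(j,j)$.

  \emph{Scanning.} Execute $P_0$ until a report has $\zeta=0$. The
  earlier reports spell the digits of $j$. Reject unless these form a
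  word
  \[d_0\cdots d_{m-1}\,0^{k+1}\,1\qquad\text{with }m,k\ge1\text{ and }d_t\in\{1,2\}.\]
  The configuration is now $(j,0)$.

  \emph{Loading.} Execute $S$, which reports the next digit $d$ of $j$.
  If $d\ne0$, execute $P_d$ and repeat; if $d=0$, end this stage. The
  instructions executed are
  \begin{equation}\label{eq:load}
    S,\,P_{d_0},\,S,\,P_{d_1},\,\dots,\,S,\,P_{d_{m-1}},\,S.
  \end{equation}
  They leave $x=B^k$. When $P_{d_t}$ is executed, the first register is
  $\lfloor j/B^{t+1}\rfloor=B^{m+k-t}+D_t$, with $0\le D_t<B^{m-t-1}$.
  For real $a$ and integral $n$ we have
  $\lfloor(\lfloor a\rfloor+n)/B\rfloor=\lfloor(a+n)/B\rfloor$. So the
  second register ends up as
  \[y=\Big\lfloor\sum_{t<m}d_t\,(B^{m+k-t}+D_t)\,B^{-2(m-t)}\Big\rfloor
     =\Big\lfloor\sum_{t<m}d_tB^{k-m+t}+\delta\Big\rfloor,\]
  with $0\le\delta<2/(B(B-1))\le1/6$. In the last sum, the terms with
  negative exponent add up to less than $2/(B-1)\le2/3$. Therefore
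  $y<B^k$, and the $k$ digits of $y$ are
  \begin{equation}\label{eq:queue}
    0^{k-m}d_0\cdots d_{m-1}\ \text{ if }k\ge m,\qquad
    d_{m-k}\cdots d_{m-1}\ \text{ if }k<m.
  \end{equation}

  \emph{Computing.} From now on only the instructions $P_d$ are used.
  Since $x=B^k$, the instruction $P_d$ reports $y\bmod B$ and replaces
  $y$ by $\lfloor y/B\rfloor+dB^{k-1}$. The digits of $y$ thus form a
  queue of constant length $k$: the first digit is removed and
  reported, and $d$ is appended. We may let $d$ depend on the digit
  removed, by guessing that digit and rejecting if the guess is wrong.

  Begin by moving digits unchanged from the front to the back. Reject
  unless the first is $0$ and the second is not. By~\eqref{eq:queue},
  this test is passed exactly when $k=m+1$, that is, when $j=J(u)$ for
  $u=d_0\cdots d_{m-1}$. The queue then holds, cyclically, the word $u$
  and a single $0$. We use this $0$ as an end marker, and rotate until
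  it comes round again.

  Encode the pairs (tape symbol, presence or absence of the head) by
  non-zero digits, with $1$ and $2$ standing for the input symbols
  without the head. There are enough digits by hypothesis. In one
  rotation of the queue we can apply to the tape any nondeterministic
  letter-to-letter finite-state transduction. Placing the head on the
  first cell is such a transduction. So is a move of the linear bounded
  automaton, whose state we keep in finite memory; a move to the left
  is guessed one cell early and then verified. Simulate the automaton
  in this way, and accept when it accepts.

  Let $R$ be the resulting regular language. Then $\W(j)\ne\varnothing$
  if and only if $j=J(u)$ for some $u\in L$. In that case every
  sequence in $\W(j)$ determines $u$, since it contains~\eqref{eq:load}
  and no other occurrence of $S$. The non-empty sets $\W(j)$ are
  therefore distinct. As $\W(0)=\varnothing$, the formula follows.
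\end{proof}

\subsection{Prescribed growth}
\begin{prop}\label{prop:realize}
  Let $(\eta_m)_{m\in\N}$ be non-decreasing and approximable in space
  $m$, with $0\le\eta_m\le m+O(1)$. For every sufficiently large $b$
  and every $r\ge1$, there is a binary machine with
  \[\gamma(\ell)\sim\ell^2\,2^{r\eta_{m(\ell)}},\qquad\text{where }
    m(\ell)=\Big\lfloor\frac{\log\ell}{2b}\Big\rfloor.\]
  If $(\eta_m)$ is approximable in space $o(m)$, we may take $b=5$.
\end{prop}
\begin{proof}
  Let $G(m)=\eta_m+O(1)$ be the integer computed on input $m$, and put
  \[H(m)=\min\big(m,\ \max(0,G(1),\dots,G(m))\big).\]
  Then $H$ is non-decreasing, $0\le H(m)\le m$, and $H(m)=\eta_m+O(1)$.
  It is computable in space $O(m)$, or $o(m)$ under the stronger
  hypothesis.

  Let $L$ consist of the words $d_0\cdots d_{m-1}\in\{1,2\}^+$ such
  that $H(m)>H(m-1)$ and $d_t=1$ for all $t\ge H(m)$. The number
  $E(m)=1+\#\{u\in L:|u|\le m\}$ is the sum of $2^h$ over the distinct
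  values $h$ of $H$ on $\{0,\dots,m\}$. So
  $2^{H(m)}\le E(m)<2^{H(m)+1}$.

  The language $L$ is accepted by a linear bounded automaton with three
  tracks: the input, a one-bit pointer, and a work track. It counts $m$
  in binary, computes $H(m-1)$ and $H(m)$, and inspects the input.
  Enlarging the alphabet of the work track makes $O(m)$ cells fit into
  $m$, and finitely many short inputs can be handled by the finite
  control. If the space needed is $o(m)$, three symbols suffice on the
  work track, because recoding costs only a constant factor. There are
  then $12$ tape symbols in all.

  Choose $B=2^b$ larger than twice the number of tape symbols; in the
  second case $B=32$ will do. Let $R$ be given by
  Proposition~\ref{prop:program}. Since
  $B^{2|u|+2}\le J(u)<B^{2|u|+3}$ and
  $B^{2m(\ell)}\le\ell<B^{2m(\ell)+2}$, we have
  \[\nu_R(\ell)\le E(m(\ell))\le\nu_R(B^3\ell).\]
  Now apply Propositions~\ref{prop:growth} and~\ref{prop:binary} to
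  $\A(R,r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:types}]
  Choose an integer $K\ge1$ with $g(\ell)=O(\ell^K)$. Apply
  Proposition~\ref{prop:realize} with $b=5$, $r=10K$ and
  $\eta_m=r^{-1}\log g(2^{10m})$. For large $\ell$, the number
  $2^{r\eta_{m(\ell)}}$ lies between $g(\ell/2^{10})$ and $g(\ell)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}(1)]
  Choose an integer $K\ge\alpha$ and put $\eta_m=m(\alpha-2)/K$. Take
  $b$ as in Proposition~\ref{prop:realize}, and then $r=2bK$. We get
  $r\eta_{m(\ell)}=(\alpha-2)\log\ell+O(1)$, so
  $\gamma(\ell)\asymp\ell^\alpha$.
\end{proof}

\subsection{Computing the growth function}\label{ss:compute}
Two states of a machine act differently if and only if some input word
leads them to a pair of states with different output functions. This is
a reachability question in the graph of pairs of states. It can be
decided in polynomial time. By Savitch's theorem~\cite{Sav}, which
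decides reachability in an $n$-vertex directed graph in space
$O(\log^2n)$, it can also be decided in space quadratic in the
logarithm of the number of states.

The words of length at most $\ell$ are themselves the states of a
machine. So $\gamma$ is a computable function for every Mealy machine.

\begin{proof}[Proof of Theorem~\ref{thm:degree}(2)]
  We have $\log\gamma(2^k)=k\alpha+O(1)$, so it is enough to compute
  $\gamma(2^k)$. The elements of length at most $2^i$ are closed under
  taking sections. They form the states of a machine $\A_i$, and for
  $i\le k$ its table has $2^{O(k)}$ entries.

  To get $\A_{i+1}$, form the machine whose states are the words of
  length two in the states of $\A_i$. Then identify the states that act
  equally, numbering the classes in the order of their least members.
  Each such step takes time $2^{O(k)}$, and hence so do all $k$ of
  them.

  Alternatively, any entry of the table of $\A_{i+1}$, and its number
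  of states, can be found in space $O(k^2)$ given access to the table
  of $\A_i$. Do not store the tables, but recompute each entry when it
  is needed. The recursion has depth $k$, so it uses space $O(k^3)$.

  Finally, the time bound shows that the inequality
  $2^t\le\gamma(2^k)$ is decidable in polynomial time when $t$ and
  $2^k$ are given in unary. If $\mathsf L=\mathsf P$, it is decidable
  in space $O(k)$ for $t=O(k)$.
\end{proof}

\subsection{Dimension}
\begin{proof}[Proof of Theorem~\ref{thm:dim}]
  By~\S\ref{ss:compute}, we can compute a rational within $1/\ell$ of
  $\log\gamma(\ell)/\log\ell$. This proves the necessity of the
  condition on $(\alpha,\beta)$. Together with Bergman's gap theorem it
  gives (1)$\Rightarrow$(3). The implication (2)$\Rightarrow$(1) is
  trivial.

  Conversely, let $(\rho_i)_{i\ge1}$ be a computable sequence of
  rationals with lower limit $\alpha\ge2$ and upper limit
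  $\beta<\infty$. After truncating, we may assume that
  $2\le\rho_i\le K$ for some integer $K$. We turn the $\rho_i$ into
  averages by repeating each of them many times, as in~\cite{Mey}.

  Fix a Turing machine printing the sequence, and let $T_i$ be the time
  at which it finishes printing $\rho_i$. Put $k_i=2^{T_i^2}$, so that
  $k_{i+1}/k_i\to\infty$. Define
  \[\sigma_t=\begin{cases}0&\text{if }t<k_1,\\
      \rho_i-2&\text{if }k_i\le t<k_{i+1},\end{cases}
    \qquad h(k)=\sum_{0\le t<k}\sigma_t.\]
  Running the Turing machine for $\sqrt{\log k}$ steps reveals all the
  $k_i\le k$ and the corresponding $\rho_i$. So $\lfloor h(k)\rfloor$
  is computable in time polynomial in $\log k$, and hence in space
  $o(k)$.

  The averages $h(k)/k$ have all their limit points in
  $[\alpha-2,\beta-2]$, and $h(k_{i+1})/k_{i+1}=\rho_i-2+o(1)$. Their
  lower and upper limits are therefore $\alpha-2$ and $\beta-2$. Apply
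  Theorem~\ref{thm:types} to
  $g(\ell)=2^{h(\lfloor\log\ell\rfloor)}$. Both dimensions are
  invariant under $\sim$, so the resulting binary machine has lower
  dimension $\alpha$ and GK dimension $\beta$.

  This also gives (3)$\Rightarrow$(2) for finite $\beta\ge2$, after
  replacing $\rho_i$ by $\max(\rho_i,2)$. The identity machine has
  dimension $0$, and the binary adding machine has dimension $1$. For
  $\infty$, take two states $q_0,q_1$ with $\pi(x,q_i)=i$ and
  $\tau(x,q_i)=q_x$. The output of $q_{i_1}\cdots q_{i_n}$ begins with
  $i_n\cdots i_1$, so $\gamma(n)\ge2^n$.
\end{proof}

\subsection{Oscillation}
Let $\Phi_1=\Phi_2=1,\Phi_3=2,\dots$ be the Fibonacci numbers. We use
the normal form theorem of~\cite[\S2.2]{BR}, in the following shape.
With finitely many exceptions, the elements of the semigroup correspond
bijectively to the tuples $(k,\epsilon,A,A')$ in which $k\ge4$,
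$\epsilon\in\{0,1\}$, the set $A\subseteq\{3,\dots,k-2\}$ contains no
two consecutive integers, and $A'\subseteq\{1,\dots,k-1\}$ is
arbitrary. The length of the element differs by at most $1$ from
\[\Phi_k+\sum_{i\in A}\Phi_i+\sum_{i\in A'}\Phi_i.\]
The last sum leads to a Bernoulli convolution, as in Kempton's proof of
log-periodicity for the summatory Fibonacci partition
function~\cite{Kem}.

\begin{proof}[Proof of Theorem~\ref{thm:osc}]
  Put $t_k=\varphi^k/\sqrt5$ for $k\in\Z$, and note that
  $\sum_{k\ge1}|\Phi_k-t_k|<\infty$. Let $U$ be uniformly distributed
  on $[0,1/\varphi]$. Let $Y=\sum_{i\ge1}\xi_i\varphi^{-i}$, where the
  $\xi_i$ are fair bits, independent of each other and of $U$. The
  distribution function $G$ of $1+U+Y$ is Lipschitz. It vanishes below
  $1$ and equals $1$ above $1+\sqrt5$.

  Fix $k$. By Zeckendorf's theorem, $A\mapsto\sum_{i\in A}\Phi_{i-1}$
  is a bijection onto $\{0,\dots,\Phi_{k-2}-1\}$. Also
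  $\sum_{i\in A}\Phi_i=\varphi\sum_{i\in A}\Phi_{i-1}+O(1)$. So there
  are $2^k\Phi_{k-2}$ elements with this value of $k$, and the length
  of a uniformly random one can be coupled with $t_k(1+U+Y)$ so that
  the two differ by $O(1)$. The number of these elements with length at
  most $\ell$ is therefore
  \[2^k\Phi_{k-2}\big(G(\ell/t_k)+O(1/t_k)\big)
    =2^kt_{k-2}\,G(\ell/t_k)+O(2^k).\]
  This number and the main term both vanish for
  $k>\log_\varphi\ell+O(1)$. Since
  $2^{\log_\varphi\ell}=\ell^{\alpha-1}$, summing over $k$ gives
  \[\gamma(\ell)=\Psi(\ell)+O(\ell^{\alpha-1}),\qquad\text{where }
    \Psi(x)=\sum_{k\in\Z}2^kt_{k-2}\,G(x/t_k).\]

  On a compact subinterval of $(0,\infty)$, only finitely many terms of
  this convergent series are non-constant. So $\Psi$ is continuous and
  positive. It satisfies
  $\Psi(\varphi x)=2\varphi\,\Psi(x)=\varphi^\alpha\Psi(x)$. Hence
  $\Psi(x)=x^\alpha\Omega(\log_\varphi x)$, with $\Omega$ continuous,
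  positive and $1$-periodic.

  By a theorem of Erd\H os~\cite{Erd}, the law of $Y$ is singular with
  respect to Lebesgue measure. The second distributional derivative of
  $G$ is $\varphi$ times the difference of two translates of this law.
  So $\Psi''$ is locally a singular signed measure. If $\Omega$ were a
  constant $c>0$, then $\Psi''$ would have the positive density
  $c\alpha(\alpha-1)x^{\alpha-2}$, a contradiction.
\end{proof}

\end{document}
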